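# Rate-Distortion-Perception Tradeoff for Arbitrary Vector Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the rate-distortion-perception (RDP) function of an arbitrary source in $\mathbb R^L$ with finite second moment, under squared-error distortion and Wasserstein-2 perception loss. We prove an extremal inequality that bounds the information shared by two copies of a source from below by the information the source sends through a Gaussian channel. The resulting converse needs no density and is exact for every Gaussian vector source at perfect perception. It shows that generalized reverse water-filling is accurate for any source, up to the non-Gaussianity that remains after an explicit amount of noise is added. We then analyze the diffusion code, which transmits a noisy version of the source and decodes it with the probability flow. For every source and noise level, this deterministic decoder has strictly smaller distortion than posterior sampling. At every distortion and perception level, the code is within $\log_2(3/2)\approx0.585$ bit per dimension of the RDP function, and this constant cannot be improved. Dimension-free bounds are also given.

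## I. Introduction

The RDP function of Blau and Michaeli [1] is the smallest rate at which a source can be reproduced with a given distortion by a reconstruction whose law is close to that of the source. Theis and Wagner [2] established its operational meaning using the strong functional representation lemma [3]. A recent overview is [4].

Explicit solutions are available mainly for Gaussian sources. The scalar case is solved in [5]. Qian et al. [6] solved the vector case by generalized reverse water-filling, with perception-aware image coding as the intended application. Images are far from Gaussian, and much less is known about general sources. Zou et al. [7] recently proved that the Gaussian formula is an upper bound for every source with the same covariance. In the other direction, the Shannon lower bound for perfect perception [8] involves the differential entropy, so it is vacuous for discrete data and for data on a lower-dimensional set.

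A code for general sources was proposed by Theis et al. [9] under the name DiffC. Its encoder conveys the source plus Gaussian noise. Its decoder either samples from the posterior or follows the probability flow of a diffusion model [10]. The rate bound in [9] depends on the divergence of the source from a Gaussian. The flow decoder is shown there to halve the distortion of posterior sampling in the high-rate limit for smooth densities, and to be optimal for smooth sources with independent components. Wang et al. [11] extend the scheme to all perception levels, prove its optimality for scalar Gaussian sources, and leave the high-dimensional analysis open. A guarantee against posterior sampling is known for a different flow, which is trained for the particular degradation [12].

This paper treats all sources with finite second moment. The main result, Theorem 1, states that if $X'$ has the law of $X$ and $N\sim\mathcal N(0,K)$ is independent of $X$, then
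$$
I(X;X')\ \ge\ I(X;X+N)-\log\det\!\Big(\mathrm{Id}+\tfrac14K^{-1}\,\mathbb E[(X-X')(X-X')^T]\Big).
$$
This extends the perfect-perception converse of [6] to arbitrary sources and complements the upper bound of [7]. Theorem 2 shows that the flow decoder always improves on posterior sampling. Theorems 3 and 4 determine the exact worst-case rate loss of the diffusion code. They are the counterpart, under a perception constraint, of the classical universal bounds for additive-noise quantization [13], [14].

The proof of Theorem 1 follows an entropic transport cost along Eldan's stochastic localization [15]. It uses second derivatives of this cost, which are studied in [16], and a midpoint variable related to the one in [7]. Theorem 2 combines integration by parts with a Lipschitz estimate of the kind used for heat-flow transport maps [17].

Section II gives the model, and Section III recalls the known bounds. Section IV states the results, which are proved in the appendices.

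*Notation:* Logarithms are natural unless a base is shown. We write $D_{\rm KL}$ for relative entropy, $h$ for differential entropy, $\mathrm{Id}$ for the identity, and $[x]^+=\max\{x,0\}$.

## II. System Model and Preliminaries

Let $X$ be a nonconstant random vector in $\mathbb R^L$ with finite second moment and covariance $\Sigma$. The encoder and decoder share unlimited common randomness.

**Definition 1 (RDP Function).** For $D>0$ and $P\ge0$,
$$
R(D,P)=\inf\big\{I(X;\hat X):\ \mathbb E\|X-\hat X\|^2\le D,\ W_2^2(P_X,P_{\hat X})\le P\big\}.
$$

A pair $(X,X')$ with $P_{X'}=P_X$ is called a *self-coupling*. Thus $R(D,0)$ is an infimum over self-couplings, and it is unchanged if $W_2^2$ is replaced by relative entropy.

Let $Y_\sigma=X+\sigma Z$, where $Z\sim\mathcal N(0,\mathrm{Id})$ is independent of $X$. Let $m_\sigma(y)$ and $C_\sigma(y)$ be the mean and covariance of $X$ given $Y_\sigma=y$, and put
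$$
I_\sigma=I(X;Y_\sigma),\qquad M_\sigma=\mathbb E\|X-m_\sigma(Y_\sigma)\|^2=\mathbb E\operatorname{tr}C_\sigma(Y_\sigma).
$$
The minimum mean-squared error $M_\sigma$ is continuous and nondecreasing in $\sigma$, and it tends to $\operatorname{tr}\Sigma$ as $\sigma\to\infty$. By the I-MMSE relation [18], $I_\sigma$ is a concave function of $\sigma^{-2}$ with derivative $M_\sigma/2$. We have
$$
M_\sigma\le L\sigma^2,\qquad M_\sigma\le2\sigma^2I_\sigma .\tag{1}
$$

The *probability flow* is the differential equation
$$
\frac{d\xi_u}{du}=v_u(\xi_u),\qquad v_u(y)=\frac{y-m_u(y)}{u},\qquad u>0.\tag{2}
$$

**Lemma 1.** For $0<u\le\sigma$, equation (2) defines a smooth injective map $\Phi_{u,\sigma}:\xi_u\mapsto\xi_\sigma$ on $\mathbb R^L$, which carries the law of $Y_u$ to that of $Y_\sigma$. Started from $\xi_\sigma=Y_\sigma$, the equation can almost surely be solved backward on $(0,\sigma]$. Then $\xi_u$ has the law of $Y_u$, and $X_F=\lim_{u\downarrow0}\xi_u$ exists in $L^2$ and has law $P_X$.

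*Proof:* See Appendix A.

**Definition 2 (Diffusion Code).** Given $\sigma>0$ and $\alpha\in[0,1]$, the encoder conveys $Y_\sigma$ by channel simulation, and the decoder outputs
$$
\hat X_\alpha=(1-\alpha)\,m_\sigma(Y_\sigma)+\alpha X_F .
$$

The case $\alpha=1$ is the flow-based code of [9], and the interpolation follows [19]. By [3], the expected one-shot length is at most $I+\log_2(I+1)+5$ bits, where $I$ is $I_\sigma$ measured in bits. The asymptotic rate per sample is $I_\sigma$, which we call the rate of the code.

## III. Traditional Bounds

We first recall the Gaussian solution at perfect perception. Suppose $\Sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_L)\succ0$ and $0<D<2\operatorname{tr}\Sigma$. Define $\nu>0$ and $\rho_\ell\in(0,1)$ by
$$
\frac{\rho_\ell}{1-\rho_\ell^2}=2\nu\lambda_\ell,\qquad \sum_{\ell}2\lambda_\ell(1-\rho_\ell)=D .\tag{3}
$$

**Proposition 1 ([6, Cor. 1]).** If $X$ is Gaussian, then $R(D,0)$ equals
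$$
R_G(D)=-\frac12\sum_\ell\log(1-\rho_\ell^2).
$$

The water levels of [6] are the numbers $\lambda_\ell(1-\rho_\ell^2)$.

**Proposition 2 ([7, Cor. 4]).** Let $X$ be any source whose covariance has eigenvalues $\lambda_\ell>0$, and let $\rho_\ell\in[0,1)$ be arbitrary. There is a self-coupling with $I(X;X')\le-\frac12\sum_\ell\log(1-\rho_\ell^2)$ and $\mathbb E\|X-X'\|^2\le\sum_\ell2\lambda_\ell(1-\rho_\ell)$.

The classical comparison of a reconstruction with additive noise, as in [13], [14], rests on the chain rule:
$$
I_\sigma\le I(X;\hat X)+I(X;Y_\sigma\mid\hat X)\le I(X;\hat X)+\frac L2\log\Big(1+\frac{\mathbb E\|X-\hat X\|^2}{L\sigma^2}\Big).\tag{4}
$$
This bound ignores the law of $\hat X$, and it does not recover Proposition 1 even in the scalar case.

## IV. Rate-Distortion-Perception Function

### A. An Extremal Inequality for Self-Couplings

**Theorem 1.** Let $(X,X')$ be a self-coupling and $\Delta=\mathbb E[(X-X')(X-X')^T]$. Let $N\sim\mathcal N(0,K)$, with $K\succ0$, be independent of $X$. Then
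$$
I(X;X+N)\le I(X;X')+\log\det\big(\mathrm{Id}+\tfrac14K^{-1}\Delta\big).\tag{5}
$$
In particular, with $d=\mathbb E\|X-X'\|^2$,
$$
I_\sigma\le I(X;X')+L\log\Big(1+\frac{d}{4L\sigma^2}\Big)\le I(X;X')+\frac{d}{4\sigma^2}.\tag{6}
$$

*Proof:* See Appendix B.

Equality holds in (5) for independent jointly Gaussian pairs $(X_\ell,X'_\ell)$ with variances $\lambda_\ell$ and correlations $\rho_\ell\in(0,1)$, when $K_{\ell\ell}=\lambda_\ell(1-\rho_\ell)/(2\rho_\ell)$ and $K$ is diagonal. For small $d/(L\sigma^2)$, the penalty in (6) is half of that in (4).

### B. Generalized Reverse Water-Filling for Non-Gaussian Sources

Measure the non-Gaussianity that is visible through noise $N\sim\mathcal N(0,K)$ by
$$
\delta(K)=D_{\rm KL}\big(P_{X+N}\,\big\|\,\mathcal N(\mathbb EX,\Sigma+K)\big).
$$
This quantity is finite for every source.

**Corollary 1.** Let $X$ be any source with covariance $\operatorname{diag}(\lambda_1,\dots,\lambda_L)\succ0$. With $D$, $\nu$ and $\rho_\ell$ as in (3), let $K$ be diagonal with $K_{\ell\ell}=1/(4\nu(1+\rho_\ell))$. Then
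$$
R_G(D)-\delta(K)\le R(D,0)\le R_G(D).
$$

*Proof:* See Appendix C.

The lower bound is the new part. A maximum-entropy argument gives $\delta(0)$ in place of $\delta(K)$, and $\delta(0)$ is infinite whenever $X$ has no density. By Corollary 1 and data processing, the formula of [6] is accurate for any source that looks Gaussian under white noise of variance $1/(8\nu)$, whatever its finer structure.

The noise level is correct up to a factor of two. Appendix C shows that the minimum of $I(X;X')+\nu\,\mathbb E\|X-X'\|^2$ lies at most $\delta(K)$ below its Gaussian value. By [7, Prop. 6], it lies at least $\delta(2K)$ below that value.

### C. Distortion of the Flow Decoder

Posterior sampling from $Y_\sigma$ has perfect perception and distortion $2M_\sigma$. The next theorem shows that the deterministic flow always does better.

**Theorem 2.** For every source and every $\sigma>0$, with $J_u=\nabla\Phi_{u,\sigma}(\xi_u)$,
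$$
\mathbb E\|X-X_F\|^2=\frac{2}{\sigma^2}\int_0^\sigma u\;\mathbb E\operatorname{tr}\big(C_\sigma(Y_\sigma)J_u\big)\,du\ <\ 2M_\sigma .\tag{7}
$$

*Proof:* See Appendix D.

The factor two is best possible, since both $\mathbb E\|X-X_F\|^2$ and $2M_\sigma$ tend to $2\operatorname{tr}\Sigma$ as $\sigma\to\infty$.

### D. Rate Loss of the Diffusion Code

Given $(D,P)$, let $M>0$ be the unique solution of
$$
M+\big([\sqrt M-\sqrt P]^+\big)^2=D.\tag{8}
$$

**Theorem 3.** If $M\ge\operatorname{tr}\Sigma$, then $R(D,P)=0$. Otherwise the following hold.

1) Choose $\sigma$ with $M_\sigma=M$. For a suitable $\alpha$, the diffusion code meets the constraints $(D,P)$, and
$$
R(D,P)\le I_\sigma\le R(D,P)+L\log\Big(1+\frac{M_\sigma}{2L\sigma^2}\Big)\le R(D,P)+L\log\frac32 .\tag{9}
$$

2) For every $\epsilon>0$, some diffusion code meets the constraints $\big((1+\epsilon^{-1})D,\,(1+\epsilon^{-1})P\big)$ at rate at most $(1+\epsilon)R(D,P)$.

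*Proof:* See Appendix E.

Thus the single curve $\sigma\mapsto M_\sigma$ determines the entire RDP surface of any source to within $0.585$ bit per dimension. The loss in (9) is also at most $M_\sigma/(2\sigma^2)$, which depends on the effective dimension $M_\sigma/\sigma^2$ rather than on $L$. Part 2 does not involve the dimension at all. For example, $(2D,2P)$ is met at rate at most $2R(D,P)$.

As observed in [6], a Gaussian vector source in general has no representation that is optimal for all $(D,P)$ at a given rate. Here the observations $Y_\sigma$ can be successively degraded, so they can be sent progressively with cumulative asymptotic rate $I_\sigma$. One embedded stream therefore serves any finite set of pairs $(D,P)$, each with the loss in (9).

Using (4) in place of Theorem 1 would give the constant $\frac12\log3$. The next theorem shows that $\log\frac32$ is exact, even if the noise level and the decoder are optimized.

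**Theorem 4.** For every $\eta>0$, there exist $L$, a finitely supported source in $\mathbb R^L$, and $D>0$ with the following property. If some possibly randomized function of $Y_\sigma$ has law $P_X$ and distortion at most $D$, then
$$
I_\sigma\ge R(D,0)+L\Big(\log\frac32-\eta\Big).
$$

*Proof:* See Appendix F.

### E. Perfect Perception Within 3 dB

At $P=0$, the distortion can be located within a factor of two with no slack in the rate.

**Corollary 2.** For every source and every $\sigma>0$,
$$
R(4M_\sigma,0)\ \le\ I_\sigma-\frac{M_\sigma}{2\sigma^2}\ \le\ R(2M_\sigma,0).
$$

*Proof:* See Appendix G.

## V. Conclusions

The RDP function of an arbitrary vector source is controlled by its behavior under Gaussian noise. The converse is exact for Gaussian vector sources at perfect perception, and the diffusion code has worst-case loss exactly $\log_2(3/2)$ bit per dimension. The analysis assumes the exact denoiser and does not address the computational cost of channel simulation. Theorem 4 concerns white noise without time sharing. It remains open how much noise shaping or time sharing can reduce the worst-case loss.

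## Appendix A: Proof of Lemma 1

Let $p_u$ be the density of $Y_u$. It is positive and smooth in $(u,y)$. Differentiating the Gaussian convolution gives
$$
v_u=-u\nabla\log p_u,\qquad \partial_up_u+\operatorname{div}(p_uv_u)=0,
$$
and
$$
\nabla m_u=\frac{C_u}{u^2},\qquad \nabla v_u=\frac{\mathrm{Id}}{u}-\frac{C_u}{u^3}.\tag{10}
$$
Since $C_u\succeq0$, we have $y^Tv_u(y)\le\|y\|^2/u+y^Tv_u(0)$. Solutions of (2) therefore do not blow up as $u$ increases, and $\Phi_{u,\sigma}$ is a diffeomorphism onto an open set.

By the continuity equation and Liouville's formula,
$$
p_\sigma(\Phi_{u,\sigma}(y))\det\nabla\Phi_{u,\sigma}(y)=p_u(y).
$$
Hence the image of $p_u$ is the restriction of $p_\sigma$ to that open set. Its mass is one, so the set has full measure. Taking $u=\sigma/k$ for $k=2,3,\dots$ gives the backward solution almost surely, with $\xi_u\sim p_u$.

Finally, $v_u(Y_u)=\mathbb E[Z\mid Y_u]$, so $\mathbb E\|v_u(\xi_u)\|^2\le L$. Thus $\xi_u$ converges in $L^2$ to
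$$
X_F=Y_\sigma-\int_0^\sigma v_u(\xi_u)\,du.\tag{11}
$$
The limit has law $P_X$, because $Y_u\to X$ as $u\downarrow0$. ∎

## Appendix B: Proof of Theorem 1

### A. Reduction to Finite Support

Inequality (5) is invariant under invertible linear changes of coordinates. We may therefore assume that $K=\mathrm{Id}$ and that $\Delta$ is diagonal. Put $d_\ell=\mathbb E(X_\ell-X'_\ell)^2$. We prove that for every self-coupling and all $\kappa_\ell\in[0,1)$,
$$
I(X;X+Z)\le I(X;X')+\sum_\ell\Big[\frac{(1-\kappa_\ell)d_\ell}{4}-\kappa_\ell-\log(1-\kappa_\ell)\Big].\tag{12}
$$
The choice $\kappa_\ell=d_\ell/(4+d_\ell)$ then gives (5). Inequality (6) follows from concavity of the logarithm.

It suffices to prove (12) for finitely supported $X$. Indeed, take finite-valued maps $q_k$ with $q_k(X)\to X$ in $L^2$. Then $(q_k(X),q_k(X'))$ is a self-coupling with mutual information at most $I(X;X')$, and its distortions converge to $d_\ell$. Lower semicontinuity of mutual information gives $I(X;X+Z)\le\liminf_k I(q_k(X);q_k(X)+Z)$.

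### B. The Entropic Self-Coupling

Fix a finite set $\mathcal X\subset\mathbb R^L$. For a strictly positive probability vector $\mu$ on $\mathcal X$ and $s\in(0,\infty)^L$, put $c(x,x')=\sum_\ell s_\ell(x_\ell-x'_\ell)^2$ and
$$
S(s,\mu)=\min_{\tilde\pi}\Big\{D_{\rm KL}(\tilde\pi\|\mu\otimes\mu)+\sum_{x,x'}c(x,x')\tilde\pi(x,x')\Big\},
$$
where $\tilde\pi$ ranges over self-couplings of $\mu$. The identity coupling shows that $0\le S\le\log|\mathcal X|$.

For $a\in\mathbb R^{\mathcal X}$, consider
$$
\Psi(a)=2\sum_x\mu(x)\big(a(x)-\log\mu(x)\big)-\sum_{x,x'}e^{a(x)+a(x')-c(x,x')}+1 .
$$
The Gaussian kernel matrix $e^{-c}$ is positive definite, so the Hessian of $\Psi$ is negative definite. Also $\Psi(a)\to-\infty$ as $\|a\|\to\infty$, as one sees by keeping only the terms with $x=x'$. Hence $\Psi$ has a unique maximizer $a$, which is smooth in $(s,\mu)$ by the implicit function theorem.

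Stationarity says that
$$
\pi(x,x')=e^{a(x)+a(x')-c(x,x')}
$$
is a self-coupling of $\mu$. The objective at any self-coupling $\tilde\pi$ equals $\Psi(a)+D_{\rm KL}(\tilde\pi\|\pi)$. Therefore $S=\max\Psi$.

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$, and define
$$
(Tf)(x)=\sum_{x'}\frac{\pi(x,x')}{\mu(x)}f(x').
$$
The operator $T$ is self-adjoint, Markov and positive definite, so its spectrum lies in $(0,1]$. Let $\bar x$ be the mean of $\mu$, and put $g_\ell(x)=x_\ell-\bar x_\ell$.

**Lemma 2.** For every $\ell$, and every $g$ with $\langle g,1\rangle=0$,
$$
\frac{\partial S}{\partial s_\ell}=2\langle g_\ell,(1-T)g_\ell\rangle,\qquad
\frac{d^2}{d\epsilon^2}S\big(s,\mu(1+\epsilon g)\big)\Big|_{\epsilon=0}=-2\langle g,T(1+T)^{-1}g\rangle .
$$

*Proof:* By the envelope theorem, $\partial S/\partial s_\ell=\sum\pi(x,x')(x_\ell-x'_\ell)^2$, which is the first formula.

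Let $\mu_\epsilon=\mu(1+\epsilon g)$, with maximizer $a_\epsilon$. The envelope theorem and $\langle g,1\rangle=0$ give
$$
\frac{d}{d\epsilon}S(s,\mu_\epsilon)=2\langle g,\,a_\epsilon-\log\mu_\epsilon\rangle .
$$
Differentiating the marginal constraint $\sum_{x'}\pi_\epsilon(x,x')=\mu_\epsilon(x)$ at $\epsilon=0$ gives $(1+T)\dot a=g$. The second derivative is therefore $2\langle g,(1+T)^{-1}g-g\rangle$, as claimed. ∎

**Lemma 3.** For every $\ell$,
$$
\langle g_\ell,(T^{-1}-T)g_\ell\rangle\le\frac1{2s_\ell}.
$$

*Proof:* Let $(V,V')\sim\pi$ and $U=(V+V')/2+G$, where $G$ is an independent centered Gaussian vector with covariance $\operatorname{diag}(1/(8s_\ell))$. By the parallelogram identity, the joint density of $(V,V',U)$ at $(x,x',y)$ is proportional to
$$
e^{a(x)-2c(x,y)}\,e^{a(x')-2c(x',y)}.
$$
So $V$ and $V'$ are conditionally i.i.d. given $U$. Put $\bar U=U_\ell-\bar x_\ell$ and $b=(1+T)g_\ell/2$. For any function $f$,
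$$
\mathbb E\bar U^2=\langle g_\ell,b\rangle+\frac1{8s_\ell},\qquad
\mathbb E[\bar Uf(V)]=\langle b,f\rangle,\qquad
\mathbb E\big[\mathbb E[f(V)\mid U]^2\big]=\langle f,Tf\rangle .
$$
Expand $\mathbb E\big[(\bar U-\mathbb E[f(V)\mid U])^2\big]\ge0$ with $f=T^{-1}b$. This gives
$$
\frac1{8s_\ell}\ge\langle b,T^{-1}b\rangle-\langle g_\ell,b\rangle=\frac14\langle g_\ell,(T^{-1}-T)g_\ell\rangle.\qquad\blacksquare
$$

### C. Interpolation Along the Gaussian Channel

Let $X\sim\mu_0$ have support $\mathcal X$. Let $\mu_t$ be its conditional law given $(rX+B_r)_{r\le t}$, where $B$ is an independent standard Brownian motion. Each $\mu_t$ is strictly positive on $\mathcal X$. From now on, $g_\ell$, $T$ and $\langle\cdot,\cdot\rangle$ are those associated with $\mu_t$ and with the weights $s(t)$ defined below.

The filtering equation [20] and the I-MMSE relation state that
$$
d\mu_t(x)=\mu_t(x)\sum_\ell g_\ell(x)\,dW_{\ell,t},\qquad
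I(X;X+Z)=\frac12\int_0^1\mathbb E\sum_\ell\langle g_\ell,g_\ell\rangle\,dt,\tag{13}
$$
where $W$ is a standard Brownian motion.

For $0\le t<1$, put
$$
\tau=1-t,\qquad k_\ell=\kappa_\ell\tau,\qquad s_\ell(t)=\frac{\tau(1-k_\ell)}4 .
$$
Then $ds_\ell/dt=-(1-2k_\ell)/4$. By Itô's formula and Lemma 2, the process
$$
Q_t=S(s(t),\mu_t)+\frac12\int_0^t\sum_\ell\langle g_\ell,g_\ell\rangle\,dr
$$
has drift $\sum_\ell\langle g_\ell,\varphi_\ell(T)g_\ell\rangle$, where
$$
\varphi_\ell(\rho)=\frac12-\frac{\rho}{1+\rho}-\frac{(1-2k_\ell)(1-\rho)}2=\frac{1-\rho}{2}\Big(2k_\ell-\frac\rho{1+\rho}\Big).
$$
Both $Q$ and its drift are bounded. Its local martingale part is therefore bounded, and so it is a martingale.

The inequality $2k-w\le k^2/w$, with $w=\rho/(1+\rho)$, gives
$$
\varphi_\ell(\rho)\le\frac{k_\ell^2}{2}\Big(\frac1\rho-\rho\Big),\qquad 0<\rho\le1.
$$
By the spectral theorem and Lemma 3,
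$$
\langle g_\ell,\varphi_\ell(T)g_\ell\rangle\le\frac{k_\ell^2}{4s_\ell(t)}=\frac{\kappa_\ell^2\tau}{1-\kappa_\ell\tau}.
$$
The integral of the last expression over $\tau\in(0,1)$ is $-\kappa_\ell-\log(1-\kappa_\ell)$.

Take expectations, use $S\ge0$, and let $t\uparrow1$. By (13),
$$
I(X;X+Z)\le S(s(0),\mu_0)+\sum_\ell\big[-\kappa_\ell-\log(1-\kappa_\ell)\big].
$$
By the definition of $S$, we have $S(s(0),\mu_0)\le I(X;X')+\sum_\ell(1-\kappa_\ell)d_\ell/4$. This proves (12). ∎

## Appendix C: Proof of Corollary 1

The upper bound is Proposition 2. For the lower bound, (3) gives $K_{\ell\ell}=\lambda_\ell(1-\rho_\ell)/(2\rho_\ell)$. Consequently
$$
I(X;X+N)=\frac12\sum_\ell\log\frac{1+\rho_\ell}{1-\rho_\ell}-\delta(K).
$$
The concave function $d\mapsto\log(1+d/(4K_{\ell\ell}))$ has value $\log(1+\rho_\ell)$ and slope $\nu$ at $d=2\lambda_\ell(1-\rho_\ell)$. Hadamard's inequality and these tangent bounds give
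$$
\log\det\big(\mathrm{Id}+\tfrac14K^{-1}\Delta\big)\le\sum_\ell\log(1+\rho_\ell)+\nu(\operatorname{tr}\Delta-D).
$$
By (5), every self-coupling therefore satisfies
$$
I(X;X')+\nu\,\mathbb E\|X-X'\|^2\ge R_G(D)+\nu D-\delta(K).
$$
Restricting to $\mathbb E\|X-X'\|^2\le D$ finishes the proof. ∎

## Appendix D: Proof of Theorem 2

Write $m=m_\sigma(Y_\sigma)$ and $C=C_\sigma(Y_\sigma)$, and fix $0<u<\sigma$.

*Step 1: A bound on the Jacobian.* For a unit vector $e$ and $r\ge u$, let $w_r=(u/r)\nabla\Phi_{u,r}(\xi_u)e$. By (10),
$$
\frac{d}{dr}\|w_r\|^2=-\frac{2}{r^3}\,w_r^TC_r(\xi_r)\,w_r\le0 .
$$
Hence $\|J_u\|_{\rm op}\le\sigma/u$.

Every posterior law is equivalent to $P_X$, so every matrix $C_r(y)$ has the same range as $\Sigma$. If $e$ lies in this range, the derivative above is negative at $r=u$, and thus $\|J_ue\|<\sigma/u$. Expanding the nonzero matrix $C$ in its eigenvectors gives
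$$
|\operatorname{tr}(CJ_u)|<\frac\sigma u\operatorname{tr}C .\tag{14}
$$

*Step 2: Integration by parts.* Let $f=m_\sigma\circ\Phi_{u,\sigma}$. Then $f(\xi_u)=m$, and (10) gives $\operatorname{div}f(\xi_u)=\operatorname{tr}(CJ_u)/\sigma^2$. The smooth field $p_uf$ is integrable, and its divergence is
$$
\operatorname{div}(p_uf)=p_u\Big(\operatorname{div}f-\frac{f^Tv_u}{u}\Big).
$$
This is integrable by (14) and the Cauchy–Schwarz inequality. A standard cutoff argument then shows that its integral is zero. Therefore
$$
\mathbb E[m^Tv_u(\xi_u)]=\frac u{\sigma^2}\,\mathbb E\operatorname{tr}(CJ_u).\tag{15}
$$

*Step 3: The distortion.* Since $X_F$ is a function of $Y_\sigma$ with law $P_X$,
$$
\mathbb E\|X-X_F\|^2=2\,\mathbb E\|X\|^2-2\,\mathbb E[m^TX_F].
$$
Also $\mathbb E[m^TY_\sigma]=\mathbb E[X^TY_\sigma]=\mathbb E\|X\|^2$. Substituting (11) and (15) yields the identity in (7). By (14), its right side is strictly less than
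$$
\frac2{\sigma^2}\int_0^\sigma\sigma M_\sigma\,du=2M_\sigma.\qquad\blacksquare
$$

## Appendix E: Proof of Theorem 3

### A. Achievability

Fix $\sigma$ and put $\Gamma=\mathbb E\|X_F-m_\sigma(Y_\sigma)\|^2$. By orthogonality, $\mathbb E\|X-X_F\|^2=M_\sigma+\Gamma$, so Theorem 2 gives $\Gamma<M_\sigma$.

The reconstruction $\hat X_\alpha$ has distortion $M_\sigma+\alpha^2\Gamma$. Coupling it with $X_F$ bounds its perception loss by $(1-\alpha)^2\Gamma$. Take the smallest $\alpha\in[0,1]$ with $(1-\alpha)^2\Gamma\le P$. The distortion is then at most
$$
M_\sigma+\big([\sqrt{M_\sigma}-\sqrt P]^+\big)^2.\tag{16}
$$
If $M_\sigma=M$, this equals $D$, and data processing gives $R(D,P)\le I_\sigma$.

If $M\ge\operatorname{tr}\Sigma$, the same interpolation between $\mathbb EX$ and an independent copy of $X$ meets $(D,P)$ at rate zero.

### B. Converse

We first show that
$$
R(D,P)\ge R(2M,0).\tag{17}
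$$
Let $\hat X$ meet $(D,P)$. Put $\hat m=\mathbb E[X\mid\hat X]$, $D_0=\mathbb E\|X-\hat m\|^2$ and $e^2=\mathbb E\|\hat X-\hat m\|^2$, so that $D_0+e^2\le D$. We generate $X'\sim P_X$ from $\hat X$, conditionally independently of $X$. This ensures $I(X;X')\le I(X;\hat X)$.

If $D_0\le M$, draw $X'$ from the conditional law of $X$ given $\hat X$. Then $\mathbb E\|X-X'\|^2=2D_0\le2M$.

If $D_0>M$, then (8) forces $P<M$ and $e<\sqrt M-\sqrt P$. Draw $X'$ from an optimal transport coupling of $P_{\hat X}$ and $P_X$. By orthogonality and the triangle inequality,
$$
\mathbb E\|X-X'\|^2\le D_0+(e+\sqrt P)^2\le D+2(\sqrt M-\sqrt P)\sqrt P+P=2M .
$$
This proves (17).

Combining (17) with (6), we obtain for every $\sigma>0$
$$
I_\sigma\le R(D,P)+L\log\Big(1+\frac M{2L\sigma^2}\Big)\le R(D,P)+\frac M{2\sigma^2}.\tag{18}
$$
Taking $M_\sigma=M$ and using $M_\sigma\le L\sigma^2$ proves Part 1.

For Part 2, put $R=R(D,P)$. If $R$ were zero, (1) and (18) would give $M_\sigma\le M$ for all $\sigma$, contradicting $M<\operatorname{tr}\Sigma$. So we may choose $\sigma^2=M/(2\epsilon R)$. Then (18) gives $I_\sigma\le(1+\epsilon)R$, and (1) gives $M_\sigma\le(1+\epsilon^{-1})M$. The expression (16) is increasing in $M_\sigma$ and homogeneous of degree one in $(M_\sigma,P)$. At perception level $(1+\epsilon^{-1})P$, it is therefore at most $(1+\epsilon^{-1})D$. ∎

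## Appendix F: Proof of Theorem 4

Fix $\theta\in(0,1)$. Choose $V>2$ large and $\sigma_0\in(1,e^\theta)$ close to $1$ so that, with $\beta=V/(V+1)$,
$$
\sigma_0^2-\beta<1,\qquad \beta+\Big(1-\sqrt{\sigma_0^2-\beta}\Big)^2>2-\theta.\tag{19}
$$
All $o(1)$ terms below refer to $L\to\infty$ with these parameters fixed.

### A. The Source

Consider the Gaussian multiple-access channel with unit noise variance and powers $V-2$ and $2$. The pair
$$
R_1=\frac12\log\frac{V+1}3,\qquad R_2=\frac12\log3
$$
is a corner point of its capacity region [21, Ch. 15]. Hence there are length-$L$ codebooks that meet the power constraints, have sizes at most $e^{LR_1}$ and $e^{LR_2}$, have rates tending to $R_1$ and $R_2$, and have vanishing average error probability.

Let $A$ and $B$ be independent uniformly chosen codewords from the two codebooks, and let $X=A+B$. Then $\operatorname{tr}\Sigma\le LV$. By counting and Fano's inequality,
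$$
H(X)\le\frac L2\log(V+1),\qquad I_1\ge\frac L2\log(V+1)-o(L).\tag{20}
$$
Put $D=(2-\theta)L$.

### B. No Decoder Attains $D$ at Noise Level $\sigma_0$

Write $Y=Y_{\sigma_0}$ and $m=m_{\sigma_0}(Y)$. Concavity in $\sigma^{-2}$ gives
$$
I_1-I_{\sigma_0}\le\tfrac12(1-\sigma_0^{-2})M_{\sigma_0}.
$$
Also $I_{\sigma_0}\le\frac L2\log(1+V/\sigma_0^2)$. Using (20) and $\log x\ge1-1/x$, we obtain $M_{\sigma_0}\ge L(\beta-o(1))$. By orthogonality,
$$
\mathbb E\|Y-m\|^2=L\sigma_0^2-M_{\sigma_0}\le L(\sigma_0^2-\beta+o(1)).
$$

Let $\hat X\sim P_X$ be generated from $Y$. Since $h(Y)\ge h(Y_1)=I_1+\frac L2\log(2\pi e)$, the maximum-entropy bound gives
$$
H(X)\ge I(Y;\hat X)\ge I_1-\frac L2\log\frac{\mathbb E\|Y-\hat X\|^2}{L}.
$$
By (20), $\mathbb E\|Y-\hat X\|^2\ge L(1-o(1))$, uniformly over decoders. The triangle inequality and (19) now give, for large $L$,
$$
\mathbb E\|X-\hat X\|^2=M_{\sigma_0}+\mathbb E\|m-\hat X\|^2\ge L\Big[\beta+\Big(1-\sqrt{\sigma_0^2-\beta}\Big)^2-o(1)\Big]>D .
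$$

For $\sigma\ge\sigma_0$, the observation $Y_\sigma$ can be simulated from $Y$. So any $\sigma$ at which $D$ is attained with perfect perception satisfies $\sigma<\sigma_0$. For such $\sigma$,
$$
I_\sigma\ge I_{\sigma_0}\ge I_1-L\log\sigma_0\ge L\Big[\frac12\log(V+1)-\theta-o(1)\Big].\tag{21}
$$

### C. A Cheaper Self-Coupling

Apply Proposition 2 to $B$, within the affine hull of its support, with all $\rho_\ell$ equal to $\rho=(2+\theta)/4$. The covariance of $B$ has trace at most $2L$. We obtain a self-coupling $(B,B')$, which we take independent of $A$, with
$$
\mathbb E\|B-B'\|^2\le4(1-\rho)L=D,\qquad I(B;B')\le-\frac L2\log(1-\rho^2).
$$
Then $(A+B,A+B')$ is a self-coupling of $X$, so
$$
R(D,0)\le H(A)+I(B;B')\le\frac L2\log\frac{V+1}{3(1-\rho^2)}.
$$
Together with (21), this gives
$$
\frac{I_\sigma-R(D,0)}L\ge\frac12\log\big(3(1-\rho^2)\big)-\theta-o(1).
$$
As $\theta\downarrow0$, the first two terms tend to $\frac12\log\frac94=\log\frac32$. Choosing $\theta$ small and then $L$ large proves the theorem. ∎

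## Appendix G: Proof of Corollary 2

The right inequality is (6) applied to self-couplings with $d\le2M_\sigma$.

For the left inequality, fix $r>0$ and let $X,X'$ be conditionally i.i.d. given $Y_r$. Then $\mathbb E\|X-X'\|^2=2M_r$ and
$$
I_r=I(X;X')+I(X;Y_r\mid X').
$$
Given $X'$, the law of $Y_r$ is $\mathcal N(X',r^2\mathrm{Id})$. The divergence of any law from this Gaussian is at least the squared difference of the means divided by $2r^2$. With $\bar Y=\mathbb E[Y_r\mid X,X']$, symmetry in $X$ and $X'$ gives
$$
I(X;Y_r\mid X')\ge\frac{\mathbb E\|\bar Y-X'\|^2}{2r^2}=\frac{\mathbb E\|\bar Y-X\|^2+\mathbb E\|\bar Y-X'\|^2}{4r^2}\ge\frac{2M_r}{8r^2}.
$$
Therefore
$$
R(2M_r,0)+\frac{2M_r}{8r^2}\le I_r .\tag{22}
$$

The function $R(\cdot,0)$ is finite, convex and nonincreasing on $(0,\infty)$. Let $-s\le0$ be a subgradient at $4M_\sigma$.

If $s=0$, then $R(4M_\sigma,0)=\min_DR(D,0)=0$, and the claim follows from (1).

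Otherwise, take $r^2=1/(8s)$. The subgradient inequality and (22) give
$$
R(4M_\sigma,0)\le R(2M_r,0)+s(2M_r-4M_\sigma)\le I_r-\frac{M_\sigma}{2r^2}\le I_\sigma-\frac{M_\sigma}{2\sigma^2}.
$$
The last step holds because $I_r$ is concave in $r^{-2}$, with slope $M_\sigma/2$ at $r=\sigma$. ∎
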